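# Thresholds for the extendibility of random quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a random induced state on $\mathbb C^d\otimes\mathbb C^d$, with an environment of dimension $s$, has a symmetric extension to $k$ copies of the second system. For every fixed $k\ge2$ and $s\sim cd^2$, the transition occurs when the fidelity with the maximally mixed state equals $1-1/k$. In particular, a random channel becomes antidegradable at $s\approx0.592\,d^2$ Kraus operators. For $1\ll k\ll d/\log d$, the threshold is $(1+o(1))kd^2/4$, and it does not change if all partial transposes of the extension must be positive. The proofs rest on the asymptotic freeness of overlapping copies of one random tensor, which we establish in operator norm and for contractions with open indices.

## 1 Introduction

A state $\rho$ on $A\otimes B$ is *$k$-extendible* if it is the marginal of a state on $A\otimes B^{\otimes k}$ that is invariant under permutations of the copies of $B$. It is *PPT-$k$-extendible* if this extension can also be chosen with all its partial transposes positive. A state is separable if and only if it is $k$-extendible for every $k$, and each of these tests is a semidefinite program [DPS].

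The strength of such a test on typical states is measured by its threshold for *random induced states*. These are the marginals on $\mathbb C^d\otimes\mathbb C^d$ of a uniform pure state on $\mathbb C^d\otimes\mathbb C^d\otimes\mathbb C^s$. Separability sets in at $s$ of order $d^3$, up to logarithms [ASY]. The partial transpose becomes positive at $s\sim4d^2$ [Au]; see [LM] for recent work on related criteria.

For extendibility, Lancien [La] proved that, for fixed $k$, the state is typically not $k$-extendible if $s\sim cd^2$ with $c<(k-1)^2/4k$. To our knowledge the threshold was not known for any $k\ge2$. Unlike the partial transpose test, extendibility is not a condition on the spectrum of a given matrix: one has to construct a positive operator with exactly prescribed marginals.

Our setting resembles that of Collins, Gurau and Lionni [CGL]. There, the contractions of a local-unitary invariant tensor are indexed by tuples of permutations, and only non-crossing ones survive at large size. This leads to a notion of freeness in which alternating contractions of centred pieces vanish, the pieces being allowed to have open indices. We study the freeness of $k$ copies of a single Wishart tensor that share the index $A$. The extension problem then becomes a marginal problem in a free product, which can be solved explicitly. Our scaling differs from theirs, and none of their theorems is used. At the level of traces, the freeness of these copies goes back to [La]; see also Nechita and Park [NP].

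This gives the threshold for every fixed $k\ge2$ (Thm. 4.1), which is strictly above Lancien's bound. We also find the threshold for $k$ growing almost as fast as $d$, with or without the PPT conditions (Thm. 5.1). As a consequence, for $s=d^{2+\delta}$ with $0<\delta<1$, the first level that detects the entanglement of a random state is $(4+o(1))d^\delta$.

Several tools are borrowed. The representation of free variables by creation operators is Voiculescu's [VDN]. That bosonic matrix oscillators behave like free ones at large size is familiar in physics [GG]. Our bound on sums of reduced words is a Haagerup-type inequality [RX], and our witness is an elementary instance of norm formulas in free products [Le]. Chebyshev polynomials were used to build feasible points of random semidefinite programs in [BKM].

## 2 Notations and prerequisites

**Tensors and partial traces.** Let $A=B_1=\dots=B_k=\mathbb C^d$, $D=d^2$ and $\mathcal H=A\otimes B_1\otimes\dots\otimes B_k$. We write $\tau$ for normalized traces, $\|\cdot\|$ for the operator norm, and $\|Z\|_2=\tau(Z^*Z)^{1/2}$. On $M_D$ one has $\|Z\|_2\le\|Z\|\le d\|Z\|_2$.

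For $Z\in M_D$, the operator $Z_j$ is $Z$ acting on $A\otimes B_j$. The normalized partial traces over $A$ and $B_j$, seen as conditional expectations, are $e_0$ and $e_j$. We set $E_j=\prod_{i\ge1,\,i\ne j}e_i$ and identify its range with $M_D$. A positive $Z$ is $k$-extendible if $E_jM=Z$ for all $j$, for some permutation-invariant $M\ge0$. We decompose
$$M_D=\mathbb C1\oplus\mathcal S_A\oplus\mathcal S_B\oplus\mathcal S_{AB}.$$
Here $\mathcal S_A$ and $\mathcal S_B$ consist of the traceless operators acting on one factor, and $\mathcal S_{AB}$ of those whose two partial traces vanish. The corresponding orthogonal projections are $R_A,R_B,R_{AB}$. "With high probability" (w.h.p.) refers to $d\to\infty$.

**Induced states.** Let $X$ be a $D\times s$ matrix of independent complex Gaussians of variance $1/s$, and let $W=XX^*$. The random induced state is $\rho=W/\mathrm{Tr}\,W$.

If $s/D\to c$, the spectral law of $W$ tends to the Marchenko–Pastur law $\mu_c$, of mean $1$ and variance $1/c$. For $c<1$ it has an atom of mass $1-c$ at $0$. For $c\ne1$, the nonzero eigenvalues of $W$ are w.h.p. bounded away from $0$ [BY]. The fidelity $(\mathrm{Tr}\sqrt\rho)^2/D$ with the maximally mixed state tends to
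$$F(c)=\Big(\int\sqrt x\,d\mu_c\Big)^2 .$$

With $\mathsf h={}_2F_1(\frac12,-\frac12;2;\cdot)$, one has $F(c)=\mathsf h(1/c)^2$ for $c\ge1$ and $F(c)=c\,\mathsf h(c)^2$ for $c\le1$. The nonconstant Taylor coefficients of $\mathsf h$ are negative, and $\mathsf h(1)+2\mathsf h'(1)=4/3\pi>0$. Hence $F$ increases strictly and continuously from $0$ to $1$, and $F(c)\le c$.

**Free products.** Let $(\mathcal A,\tau)$ be the reduced $C^*$ free product generated by free variables $w_1,\dots,w_k$ of law $\mu_c$. A *reduced word* is a product $a_1(w_{j_1})\cdots a_n(w_{j_n})$ with $\int a_t\,d\mu_c=0$, whose consecutive *letters* $j_t$ are distinct. The conditional expectation $E_j$ onto $C^*(w_j)$ kills the reduced words containing a letter other than $j$.

Let $r_j$ project $L^2(\mathcal A)$ onto the span of the reduced words beginning with $j$. The $r_j$ are mutually orthogonal. One has $L^2(\mathcal A)\cong L^2(\mu_c)\otimes\mathrm{ran}(1-r_j)$, where $w_j$ acts on the first factor and $1-r_j=|1\rangle\langle1|\otimes1$.

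**Positivity in graph algebras.** To a finite directed graph, associate orthogonal vertex projections $p_v$ summing to $1$, and generators $u_e=p_{\mathrm{target}(e)}u_ep_{\mathrm{source}(e)}$. Consider the relations
$$u_e^*u_f=\delta_{ef}\,p_{\mathrm{source}(e)}.\tag{2.1}$$
In the *path representation*, the finite paths form an orthonormal basis and $u_e$ appends $e$. This representation is faithful on the universal $C^*$-algebra [FR]. The generators are partial isometries, so the Archimedean Positivstellensatz [Oz] gives the following.

**Fact 2.1.** *A self-adjoint polynomial that is positive and invertible in the path representation is a finite sum of squares $h^*h$, plus an element of the algebraic ideal generated by the relations (2.1).*

**Gauges.** For a convex body $K$ of traceless Hermitian matrices with $0$ in its interior, $\|\cdot\|_K$ denotes its gauge. Let $G^0$ be the standard Gaussian vector of that space, for the inner product $\mathrm{Tr}(ZZ')$. By [ASY, Prop. 3.1], uniformly in $K$,
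$$\mathbb E\|\rho-1/D\|_K=(1+o(1))\frac{\mathbb E\|G^0\|_K}{D\sqrt s}\qquad(D,\ s/D\to\infty).\tag{2.2}$$
All states within Hilbert–Schmidt distance $1/D$ of $1/D$ are separable [GB].

## 3 Overlapping copies of a Wishart tensor

In Secs. 3 and 4, $k\ge2$ is fixed and $s/D\to c\in(0,\infty)$.

### 3.1 Trace-invariants

Fix letters $j_1,\dots,j_n$. Let $\gamma=(1\,2\dots n)$, and let $\gamma'$ be the permutation whose cycles are the increasing lists of positions carrying the same letter. In the notation of [CGL],
$$\tau(W_{j_1}\cdots W_{j_n})=d^{-1-\#\gamma'}\,\mathrm{Tr}_{(\gamma,\gamma')}(W).$$
Write $|\sigma|=n-\#\sigma$ and $\Delta(\sigma,\gamma)=|\sigma|+|\sigma^{-1}\gamma|-|\gamma|\ge0$. Wick's theorem gives
$$\mathbb E\,\tau(W_{j_1}\cdots W_{j_n})=\sum_{\sigma\in S_n}(D/s)^{|\sigma|}\,d^{-\Delta(\sigma,\gamma)-\Delta(\sigma,\gamma')}.$$
The surviving $\sigma$ are non-crossing in both colors, so each of their cycles carries a single letter. Thus mixed free cumulants vanish, and the $W_j$ converge in distribution to the $w_j$. To build extensions, we need this convergence in norm and with open indices.

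### 3.2 Norms and open indices

**Theorem 3.1.** *For every noncommutative polynomial $f$, w.h.p.*
$$\|f(W_1,\dots,W_k)\|\le\|f(w_1,\dots,w_k)\|+o(1).$$
*If $E_jf(w)=g(w_j)$, then $\|E_jf(W_1,\dots,W_k)-g(W)\|\to0$ in probability.*

*Proof.* See Appendix A. ∎

We write $Y\rightsquigarrow y$, and call $Y$ a *model* of $y\in\mathcal A$, if for each $\varepsilon>0$ some polynomial $f$ satisfies $\|y-f(w)\|<\varepsilon$ and, w.h.p., $\|Y-f(W)\|<\varepsilon$. By Thm. 3.1, every $y$ has a model, and models respect sums, products, adjoints, continuous functions of self-adjoint elements, and $E_j$. For self-adjoint models, $y\ge0$ implies $Y\ge-o(1)$.

We also need to insert into a word a matrix $Z$ that may depend on $W$. Call a random linear map $K$ on $M_D$ *negligible* if, for each $\varepsilon>0$, it can be written as $K_1+K_2$ with, w.h.p.,
$$\|K_1\|_{2\to2}=O(d^{-3/4}),\qquad\|K_2\|_{\infty\to\infty}\le\varepsilon .$$
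Maps defined on one of the subspaces $\mathcal S$ are precomposed with the projection onto it. Negligibility is preserved by sums, by approximation in the $\infty\to\infty$ norm, and by composition with maps bounded in both norms.

**Proposition 3.2.** *Let $u,u'$ be reduced polynomial words in the $W_j$, possibly empty. The map $Z\mapsto E_i(uZ_1u')$ is negligible:*

- *(a) on $\mathcal S_{AB}$, if $u$ does not end and $u'$ does not begin with the letter $1$, unless $i=1$ and both words are empty;*
- *(b) on $\mathcal S_A$, unless all the letters equal $i$;*
- *(c) on $\mathcal S_B$, if $u'$ is empty or begins with $1$, unless $i=1$ and all the letters equal $1$.*

*Moreover:*

- *(d) if all the letters equal $1$ and the words are not both empty, then $Z\mapsto(1-R_{AB})(uZu')$ is negligible on $\mathcal S_A\oplus\mathcal S_B$.*

*Proof.* See Appendix A. ∎

## 4 Extendibility at fixed order

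### 4.1 The threshold

**Theorem 4.1.** *Let $c_k$ be the unique solution of $F(c_k)=1-1/k$.*

1. *If $c>c_k$, then $\rho$ is $k$-extendible w.h.p.*
2. *If $c<c_k$, then w.h.p. the trace distance from $\rho$ to the $k$-extendible states is bounded below by a positive constant.*

| $k$ | 2 | 3 | 4 | $k\to\infty$ |
|---|---|---|---|---|
| $c_k$ | 0.592 | 0.875 | 1.096 | $k/4+1/16+o(1)$ |
| lower bound of [La] | 0.125 | 0.333 | 0.563 | $k/4-1/2+o(1)$ |

For $k=2,3$ the transition occurs while $\rho$ is still singular. The extension must then be supported exactly on the intersection of the ranges of the $W_j$.

**Corollary 4.2.** *The channel on $M_d$ given by a Haar isometry $\mathbb C^d\to\mathbb C^d\otimes\mathbb C^s$ is w.h.p. antidegradable if $c>c_2$, and w.h.p. not antidegradable if $c<c_2$.*

*Proof.* Realize the isometry as the polar part of a Gaussian matrix. Its Choi matrix is then $W$ conjugated by an invertible operator on $A$, which does not affect extendibility. A channel is antidegradable if and only if its Choi matrix is $2$-extendible [ML]. ∎

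### 4.2 The marginal problem in the free product

For $c\ne1$, let $p_j\in\mathcal A$ be the support projection of $w_j$, let $q_j=1-p_j$, and let $\pi=\bigwedge_jp_j$. Their finite-size counterparts are $P_j$, $Q_j$ and $\Pi$.

Let $y\ge0$ be continuous on $\operatorname{supp}\mu_c$, with $\int y\,d\mu_c=1$ and variance $v$. Put $y_j=y(w_j)$ and $\zeta_j=y_j-1$. For a sequence $u$ of letters with no two consecutive ones equal, let $\zeta_u$ be the corresponding product, with $\zeta_\emptyset=1$. Define
$$\xi=\sum_u\zeta_u,\qquad\eta_j=\sum_{u\text{ not beginning with }j}\zeta_u .$$

**Lemma 4.3.** *Assume $(k-1)v<1$. These series converge in norm, also when the alphabet or the first and last letters are restricted. One has*
$$\xi=\xi^*=y_j\eta_j,\qquad E_j(\xi^2)=\tau(\eta_j\eta_j^*)\,y_j^2 .$$
*If $c\ne1$ and $y$ has the same zeros as $x\mapsto x$, then $\pi\in\mathcal A$, $\xi=\pi\xi\pi$, and*
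$$\eta_iq_j=\delta_{ij}q_i,\qquad\pi\Big(\sum_jy_j^{-1}-k+1\Big)\xi=\pi,\tag{4.1}$$
*where inverses are taken on the support. In particular, $\xi^2\ge\delta\pi$ for some $\delta>0$.*

The next statement turns approximate marginals into exact ones.

**Proposition 4.4.** *Assume $c\ne1$ and $c>1-1/k$. Then $\Pi\rightsquigarrow\pi$. Moreover, w.h.p. there is a linear map $\Lambda$, with $\|\Lambda\|_{\infty\to\infty}=O(1)$, such that for every Hermitian $Z=PZP$ the operator $\Lambda(Z)$ is Hermitian, permutation-invariant and supported on $\Pi$, and $E_j\Lambda(Z)=Z$ for all $j$.*

Both statements are proved in Appendix B.

### 4.3 Proof of Thm. 4.1

**Below the threshold.** Let $h(x)=(x+\varepsilon)^{-1/2}$. By Cauchy–Schwarz, $h\ge|1\rangle\langle1|/\int h^{-1}d\mu_c$ on $L^2(\mu_c)$. Since $\sum_jr_j\le1$,
$$\sum_jh(w_j)\ge\frac{\sum_j(1-r_j)}{\int h^{-1}d\mu_c}\ge\frac{k-1}{\int h^{-1}d\mu_c}.$$
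By Thm. 3.1, w.h.p. every $k$-extendible state $\sigma$ therefore satisfies
$$\mathrm{Tr}\,\sigma h(W)\ge\frac{1-1/k}{\int h^{-1}d\mu_c}-o(1).$$
On the other hand, $\mathrm{Tr}\,\rho h(W)\to\int xh\,d\mu_c$, and $\int xh\,d\mu_c\int h^{-1}d\mu_c\to F(c)$ as $\varepsilon\to0$. If $F(c)<1-1/k$, fix $\varepsilon$ small. The bounded observable $h(W)$ then separates $\rho$ from all $k$-extendible states by a constant.

**Above the threshold.** Assume first that $c\ne1$, and take $y=\sqrt{x/F(c)}$. Its variance is $v=1/F(c)-1$, so $(k-1)v<1$ is exactly the condition $F(c)>1-1/k$. Also $c\ge F(c)>1-1/k$, so Prop. 4.4 applies.

By Lemma 4.3, $\omega=\xi^2/\tau(\xi^2)$ satisfies $E_j\omega=w_j$ and $\omega\ge\delta\pi$ for some $\delta>0$. Choose a Hermitian, permutation-invariant model of $\omega$, and let $\Omega$ be its compression by $\Pi$. Then $\Omega\rightsquigarrow\omega$, so w.h.p. $\Omega\ge\frac\delta2\Pi$.

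The error $Z=E_1\Omega-W$ satisfies $Z=PZP$ and $\|Z\|=o(1)$. Hence $\Omega-\Lambda(Z)$ is positive and permutation-invariant, and all its marginals equal $W$.

If $c=1>c_k$, split the columns of $X$ into $n$ nearly equal blocks, with $n$ fixed and $1-1/n>c_k$. Then $(n-1)W$ is the sum of the $n$ matrices obtained by deleting one block. Each of them is $k$-extendible w.h.p. by the previous case. ∎

## 5 Extendibility at growing order

**Theorem 5.1.** *Let $k\to\infty$ with $k=o(d/\log d)$, and let $s/(kd^2)\to b\in(0,\infty)$. If $b<1/4$, then w.h.p. $\rho$ is not $k$-extendible. If $b>1/4$, then w.h.p. $\rho$ is PPT-$k$-extendible.*

*Proof.* See Appendix C. ∎

Both tests become stronger as $k$ increases, which gives the following.

**Corollary 5.2.** *Let $s=\lfloor d^{2+\delta}\rfloor$ with $0<\delta<1$. For either hierarchy, the first level at which $\rho$ is rejected is $(4+o(1))d^\delta$ w.h.p.*

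**Remark 5.3.** We do not treat the critical windows, nor $k$ of order $d/\log d$ or larger. Our extensions are permutation-invariant. The stronger hierarchy in which they must be supported on the symmetric subspace is not covered.

## A Proofs of Sec. 3

### A.1 Gaussian matrices on Fock space

Identify the $L^2$ space of the Gaussian variables with the bosonic Fock space, graded by the *level*, that is, the degree of the Wiener chaos. A matrix $Y$ that is linear in the Gaussians acts as $Y^++Y^-$. Here $Y^+$ raises the level, $Y^-$ lowers it, and $(Y^+)^*=(Y^*)^-$. Let $\|\cdot\|_{(L)}$ be the norm of the compression to levels at most $L$. We use two rules.

First, let $Y$ be an $n\times n$ matrix polynomial of bounded degree $m$. The moment $\mathbb E\,\mathrm{Tr}(Y^*Y)^r$ is a vacuum expectation, so it is at most $n\|Y\|_{(L)}^{2r}$ when $2mr\le L$. If $L\gg\log n$, Markov's inequality gives
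$$\mathbb P\big(\|Y\|>(1+\varepsilon)\|Y\|_{(L)}\big)\le e^{-\Omega_\varepsilon(L)}.\tag{A.1}$$

Second, on the $\ell$-particle space, $\sum K_{\nu\nu'}\otimes a_{\nu'}^*a_\nu$ is a sum of $\ell$ copies of the *one-particle operator* $\sum K_{\nu\nu'}\otimes|\nu'\rangle\langle\nu|$. Thus
$$\Big\|\sum K_{\nu\nu'}\otimes a_{\nu'}^*a_\nu\Big\|_{(L)}\le L\,\Big\|\sum K_{\nu\nu'}\otimes|\nu'\rangle\langle\nu|\Big\|.\tag{A.2}$$

In this appendix $L=\lceil\log^2d\rceil$. We write $Y\equiv Y'$ if the difference has norm $O(L/d)$ on levels at most $L+O(1)$, and "bounded" refers to the same levels.

### A.2 The norm bound

Let $\mathcal H_j$ be $\mathcal H$ with $A\otimes B_j$ replaced by $\mathbb C^s$, so that $X_j:\mathcal H_j\to\mathcal H$ and $W_j=X_jX_j^*$. With two families $a,b$ of modes,
$$X=s^{-1/2}\sum_{\alpha,\mu}|\alpha\rangle\langle\mu|\,(a^*_{\alpha\mu}+b_{\alpha\mu}).$$
We claim that
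$$(X_i^*)^-X_j^+\equiv\delta_{ij}\,D/s,\qquad X_j^-(X_j^*)^+\equiv1.\tag{A.3}$$
Commuting the annihilator to the right gives the Gaussian expectation plus a term of the form (A.2).

- In the first relation with $i=j$, and in the second, the expectation is $D/s$, respectively $1$. The one-particle operator is a flip divided by $s$.
- For $i\ne j$, the expectation is $d/s$ times a unitary. The one-particle operator is $s^{-1}$ times the tensor product of a flip, an identity, and $|\Phi\rangle\langle\Phi'|$, where $\Phi,\Phi'$ are maximally entangled vectors of norm $\sqrt d$. Its norm is $d/s$.

This proves (A.3). In particular, all these creation and annihilation operators are bounded.

Consider the star graph with centre $\mathcal H$, leaves $\mathcal H_j$, and one edge in each direction between the centre and each leaf. By (A.3), the operators $u_j=(s/D)^{1/2}X_j^+$ and $u_j'=(X_j^*)^+$ satisfy (2.1) up to $O(L/d)$. Moreover, $X_j=(D/s)^{1/2}u_j+u_j'^*$.

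In the path representation, $x_j=c^{-1/2}u_j+u_j'^*$ is the usual Fock model of free rectangular circular elements. The vacuum state at the centre is a faithful trace on the corresponding corner of the algebra they generate, and the $x_jx_j^*$ are free of law $\mu_c$ [GJS].

Apply Fact 2.1 to $(\|f(w)\|+\varepsilon)^2-f^*f$. The relations hold up to $o(1)$, so $\|f(W)\|_{(L)}\le\|f(w)\|+\varepsilon+o(1)$. The first assertion of Thm. 3.1 follows from (A.1).

### A.3 Open indices

We may centre polynomials with respect to $\mu_{s/D}$ instead of $\mu_c$, since this changes each factor by $o(1)$ in norm.

We now work on the Hilbert–Schmidt space $\mathcal H\otimes\overline{\mathcal H}$ of operators $\psi$, tensored with Fock space. Let $C_j$ and $N_j$ be left multiplication by $X_j^+(X_j^*)^+$ and by $(X_j^*)^-$. Let $C_j'$ and $N_j'$ be their images under $\psi\mapsto\psi^*$. These are right multiplications, and $C_i$ commutes with $C_j'$. We record four relations, which also hold with left and right exchanged.

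**(R1)** For a centred polynomial $a$, one has $a(W_j)\equiv a^\sharp(C_j)+TN_j$. Here $T$ is bounded and $a^\sharp$ is a polynomial without constant term.

To see this, normal order using (A.3). A term containing annihilators ends with $N_j$, and any other term is a power of $C_j$. The constant term is $\int a\,d\mu_{s/D}=0$.

**(R2)** $N_iC_j\equiv0$ for $i\ne j$. This is (A.3).

**(R3)** For $e\in\{e_0,e_j\}$, one has $N_je\equiv0$ and $eC_j\equiv0$.

Indeed, $eN_j^*N_je$ has the form (A.2). Before compression by $e$, its one-particle operator is $s^{-1}\sum|\alpha\rangle\langle\beta|\otimes|\alpha\mu\rangle\langle\beta\mu|$. After a normalized partial trace over either factor, this has norm $1/s$. The second claim follows because $C_j$ begins with $N_j^*$.

**(R4)** $[N_j',C_i]=T\,\epsilon_{ij}e_0$, with $T$ bounded. Here $\epsilon_{ij}$ projects onto the maximally entangled vector between $B_i$ in $\mathcal H$ and $B_j$ in $\overline{\mathcal H}$.

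Indeed, the only nonzero commutator is $\psi\mapsto\mathbb E[X_i^*\psi X_j]$. It has norm $(D/s)^{1/2}$ and factors through $\epsilon_{ij}e_0$. Note that $\epsilon_{jj}=e_j$, and $\|\epsilon_{ij}e_i\|=1/d$ for $i\ne j$.

Finally, $e_j$ commutes with $C_i$ and $C_i'$ for $i\ne j$. With (R3), this gives
$$E_i\,\mathsf C\equiv0\tag{A.4}$$
for any product $\mathsf C$ of operators $C_j,C_j'$ containing a letter other than $i$.

**End of the proof of Thm. 3.1.** It suffices to show that $\|E_1u\|\to0$ for a reduced word $u$ containing a letter other than $1$. As $E_1$ is a bimodule map, we may assume that the last letter $j$ of $u$ is not $1$. Then $N_jE_1\equiv0$ by (R3).

By (R1) and (R2), $uE_1$ is equivalent to a combination of terms $\mathsf CE_1$, each containing the letter $j$. So $E_1uE_1\equiv0$ by (A.4). This operator is left multiplication by $E_1(u)$ on the range of $E_1$, and (A.1) concludes. ∎

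**Proof of Prop. 3.2.** Let $\psi$ range over $\mathcal S_{AB}$, $\mathcal S_A$ or $\mathcal S_B$, placed on $A\otimes B_1$ and tensored with Fock space. We show that, in cases (a)–(c), $u\psi u'$ is equivalent to a combination of terms $\mathsf C\psi$, where $\mathsf C$ has the same set of letters as $u$ and $u'$ together.

If $j$ is the last letter of $u$ or the first letter of $u'$, then $N_j\psi\equiv0\equiv N_j'\psi$ by (R3). Indeed, $e_j\psi=\psi$ in cases (a) and (b), and $e_0\psi=\psi$ in case (c). By (R1) and (R2), $u\psi$ is thus equivalent to a combination of terms $C_{i_1}\cdots C_{i_n}\psi$.

Let $j$ be the first letter of $u'$, and commute $N_j'$ through such a term using (R4). Since $e_0C_i\equiv0$, only the last commutator can contribute, and it contains $\epsilon_{i_nj}e_0\psi$.

- In cases (a) and (b), $e_0\psi=0$.
- In case (c), $j=1$. If $i_n=1$, then $\epsilon_{11}\psi=e_1\psi=0$. If $i_n\ne1$, then $\psi=e_{i_n}\psi$ and the term is $O(1/d)$.

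So $N_j'$ annihilates these terms up to $O(L/d)$. The right-hand versions of (R1) and (R2) complete the claim.

By (A.4), $E_i\mathsf C\psi\equiv0$ unless all letters equal $i$. If they all equal $i\ne1$, then $E_i$ commutes with $\mathsf C$, and $E_i\psi=0$ in cases (a) and (c). This leaves only the stated exceptions.

For (d), $1-R_{AB}=e_0+e_1-e_0e_1$ annihilates every nonempty product of $C_1,C_1'$ up to $O(L/d)$, by (R3).

In all cases, (A.1) bounds the $2\to2$ norm of the random map by $O(L/d)$. ∎

## B Proofs of Sec. 4

### B.1 Proof of Lemma 4.3

**Convergence.** Since $\zeta_j$ is centred, $\zeta_j=\alpha_j+\beta_j+\alpha_j^*$, where $\alpha_j=r_j\zeta_j(1-r_j)$ and $\beta_j=r_j\zeta_jr_j$. One has
$$\alpha_i^*\alpha_j=\delta_{ij}v(1-r_j),\qquad(\alpha_i^*+\beta_i)(\alpha_j+\beta_j)=0\quad(i\ne j).$$
A product $\zeta_u$ of length $n$ therefore expands into $2n+1$ terms. Each is a string of $\alpha$'s, followed by at most one $\beta$, followed by a string of $\alpha^*$'s.

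Fix the position of the junction and the letters next to it. The sum over $u$ then factorizes. Distinct strings of $\alpha$'s of length $t$ have orthogonal ranges, so any sum of them has squared norm at most $k(k-1)^{t-1}v^t$. The terms of length $n$ in each series thus have total norm $O\big(n((k-1)v)^{n/2}\big)$.

**Marginals.** Reversing words gives $\xi=\xi^*$. Pairing $u$ with $ju$ gives $\xi=y_j\eta_j$. For centred $a\in C^*(w_j)$, the vector $a\eta_j$ lies in the range of $r_j$, whereas $\eta_j$ is orthogonal to it. Hence $E_j(\eta_j\eta_j^*)$ is a scalar, which gives the formula for $E_j(\xi^2)$.

**Supports.** Pairing $u$ with $uj$ gives $\eta_i=b\,y_j+\delta_{ij}$ for some $b\in\mathcal A$. Hence $\eta_iq_j=\delta_{ij}q_i$.

The summation map $\bigoplus_j\mathrm{ran}\,q_j\to L^2(\mathcal A)$ thus has a bounded left inverse, with components $q_i\eta_i$. It follows that the nonzero spectrum of $\sum_jq_j$ is bounded away from $0$. So $\pi$ is a continuous function of this sum and belongs to $\mathcal A$. Since $q_j\xi=0$ for all $j$, we have $\xi=\pi\xi\pi$.

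Every nonempty word begins with exactly one letter, so $\sum_j\eta_j-(k-1)\xi=1$. Multiply by $\pi$ and use $\pi\eta_j=\pi y_j^{-1}\xi$ to obtain the second identity of (4.1). It has the form $b\xi=\pi$, so $\pi\le\|b\|^2\xi^2$. ∎

### B.2 Proof of Prop. 4.4

If $c>1$, then $\Pi=1$ w.h.p., and $\Lambda(Z)=\sum_jZ_j-(k-1)e_1Z_1$ works. Assume now $c<1$.

**The intersection.** Apply Lemma 4.3 to $y=\mathbf 1_{x>0}/c$, for which $v=1/c-1$. In this proof, $\xi,\eta_j,\zeta_j$ refer to this choice. With $\lambda=kc-k+1>0$, (4.1) gives $\pi=\lambda\xi$.

By the spectral gap of $W$, we have $P_j\rightsquigarrow p_j$. The identities $\eta_iq_j=\delta_{ij}q_i$ hold for models up to $o(1)$ in norm. So the summation map on $\bigoplus_j\mathrm{ran}\,Q_j$ is w.h.p. bounded below by a constant. The nonzero spectrum of $\sum_jQ_j$ is then bounded away from $0$, and $\Pi\rightsquigarrow\pi$. Put $\Theta=\Pi/\lambda$, which is a model of $\xi$.

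**Four approximate identities.** Write $\simeq$ for equality up to a negligible map of $Z$. Norm approximation allows us to apply Prop. 3.2 term by term to the series of Lemma 4.3. Since $E_1\xi=y_1$, Thm. 3.1 gives
$$E_1\Theta=P/c+o(1).\tag{B.1}$$
For $Z\in\mathcal S_A$, case (b) gives
$$E_i(\Theta Z_1\Theta)\simeq c^{-2}PZP.\tag{B.2}$$

For $Z\in\mathcal S_B$, factor $\xi=\xi'\chi$. Here $\chi$ sums the words without the letter $1$, and $\xi'$ sums the words that are empty or end with $1$. The words in $\chi$ commute with $Z_1$. Moreover, $\chi\chi^*$ is the scalar $\kappa=\tau(\chi\chi^*)\ge1$ plus a norm limit of combinations of nonempty reduced words without the letter $1$. Case (c), applied to $\xi'\chi\chi^*Z_1\xi'^*$, gives
$$E_i(\Theta Z_1\Theta)\simeq\delta_{i1}\,\kappa c^{-2}PZP.\tag{B.3}$$

Now let $Z=PZP$ be arbitrary, and set
$$Z^A=R_AZ,\qquad Z^B=R_BZ,\qquad Z'=Z-\frac{\tau(Z)}cP-c^{-2}P(Z^A+Z^B)P .$$
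By Thm. 3.1 and the symmetry between $A$ and $B$, both normalized partial traces of $P$ equal $c+o(1)$ in norm. By case (d),
$$(1-R_{AB})\,P(Z^A+Z^B)P\simeq c^2(Z^A+Z^B).$$
Therefore $(1-R_{AB})Z'\simeq0$. Since $Z'=PZ'P$ and $\xi=\eta_1^*y_1=y_1\eta_1$, case (a) gives
$$E_i(\Theta Z_1'\Theta)\simeq\delta_{i1}\,c^{-2}Z'.\tag{B.4}$$

**Exact inversion.** Define
$$\Lambda_0(Z)=\tau(Z)\Theta+\Theta Z_1^A\Theta+\sum_j\Theta\big(c^2Z_j'+\kappa^{-1}Z_j^B\big)\Theta .$$
This map is bounded and preserves Hermiticity. Its values are permutation-invariant and supported on $\Pi$. By (B.1)–(B.4) and symmetry, $E_1\Lambda_0=\mathrm{id}+K$ on the space $\{Z=PZP\}$, where $K$ is negligible and preserves that space. Also, $\|K\|_{\infty\to\infty}$ is bounded by a constant depending only on $k$ and $c$.

Write $K=K_1+K_2$ as in the definition of negligibility. Then
$$\|K_1^2Z\|\le d\,\|K_1^2Z\|_2=O(d^{-1/2})\|Z\|,$$
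while the other terms of $K^2$ have norm $O(\varepsilon)$. For $\varepsilon$ small, $\|K^2\|_{\infty\to\infty}\le1/2$ w.h.p. The map
$$\Lambda=\Lambda_0(\mathrm{id}-K)(\mathrm{id}-K^2)^{-1}$$
has all the required properties. ∎

## C Proof of Sec. 5

Let $G$ be a GUE matrix on $A\otimes B$ with entries of variance $1/D$, so that $G^0=d(G-\tau(G))$ in law. We first find the largest $t$ for which $1+t(G-\tau(G))$ is extendible. We use Sec. A.1 with $k\log d\ll L\ll d$.

**A multilinear positive polynomial.** Fix $a<2$. Choose a polynomial $q>0$ on $[-2,2]$ which is a probability density with respect to the semicircle law, with mean $a_1>a$. A multiple of $(3+x)^n$ works for large $n$. Expand $q=1+\sum_{n\ge1}a_nU_n$ in the monic Chebyshev polynomials of the second kind, and define
$$f(z_1,\dots,z_r)=1+\sum_{n\ge1}a_nr^{-n/2}\sum_{g_1,\dots,g_n\text{ distinct}}z_{g_1}\cdots z_{g_n}.$$

Take $z_g=\ell_g+\ell_g^*$ in the path representation of one vertex with $r$ loops. For a tensor $T\in(\mathbb C^r)^{\otimes n}$, the operator
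$$\sum_{g}T_{g_1\dots g_n}\sum_{t=0}^n\ell_{g_1}\cdots\ell_{g_t}\ell^*_{g_{t+1}}\cdots\ell^*_{g_n}$$
has norm at most $(n+1)|T|$, where $|T|$ is the Euclidean norm. The constant tensor $r^{-n/2}$ gives $U_n(r^{-1/2}\sum z_g)$. Its restriction to distinct indices gives the $n$-th sum in $f$. These two tensors are at distance at most $n/\sqrt r$. So we can fix $r$ and $\delta>0$ such that $f\ge2\delta$ in this representation.

**Approximate relations.** Choose $r$ disjoint groups of $m=\lfloor k/r\rfloor$ copies of $B$. Fix $S\subset\{1,\dots,k\}$, and let $G_i^S$ be $G_i$, partially transposed on $B_i$ if $i\in S$. Put
$$Z_g^S=m^{-1/2}\sum_{i\in g}G_i^S,\qquad\ell_g=(Z_g^S)^+.$$
Let $V_{ij}$ be the flip of $B_i\otimes B_j$, and $\phi_{ij}$ the projection onto its maximally entangled vector. Set $\mathsf n=k^{-1}\sum_{i\in S,\,j\notin S}\phi_{ij}$.

The expectation $\mathbb E[G_i^SG_j^S]$ equals $1$ if $i=j$, equals $\phi_{ij}$ if exactly one of $i,j$ lies in $S$, and equals $V_{ij}/d$ otherwise.

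The one-particle operator of $(G_i^S)^-(G_j^S)^+$ is $d^{-2}$ times a unitary coming from $A$, tensored with an operator coming from the $B$'s. The latter is a unitary if $i=j$. If $i\ne j$, it is $J_jJ_i^*$, where
$$J_j=\sum_{b,b'}|b\rangle\langle b'|_{B_j}\otimes|bb'\rangle,$$
with the first factor transposed if $j\in S$. One has $J_j^*J_j=d$, and $J_i^*J_j=V_{ij}$ for distinct $i,j$ on the same side of $S$. Hence $\|\sum_{j\in g}J_j\|^2\le4k(d+k)$.

By (A.2), on levels at most $L+O(1)$ and uniformly in $S$,
$$\ell_g^*\ell_h=\delta_{gh}+\nu_{gh}+O\big((L+k)/d\big),\qquad0\le\nu_{gh}\le(2k/m)\,\mathsf n,\tag{C.1}$$
where $\nu_{gh}$ collects the terms $\phi_{ij}/m$.

Since $\|\phi_{ij}\phi_{il}\|=1/d$ for $j\ne l$, we have $\|\sum_j\phi_{ij}\|\le1+k/d$. So $\mathsf n$ and the $\ell_g$ are bounded. Each $(G_i^S)^+$ is bounded and commutes with the projections $\phi$ not involving $i$. Therefore $[\mathsf n,\ell_g]=O(k^{-1/2})$.

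**Positivity.** Apply Fact 2.1 to $f-\delta$. For a unit vector $\psi$ of level at most $L$, (C.1) gives
$$\langle\psi,f(Z^S)\psi\rangle\ge\delta-o(1)-O(1)\sum\|\nu_{gh}v\psi\|,$$
where the sum is finite and the $v$ are fixed polynomials in the $\ell_g,\ell_g^*$. Using the commutator bound,
$$\|\nu_{gh}v\psi\|^2\le O(1)\langle v\psi,\mathsf nv\psi\rangle\le O(1)\|\mathsf n\psi\|+o(1)\le O(1)\langle\psi,\mathsf n\psi\rangle^{1/2}+o(1).$$
By Young's inequality there is a constant $C_0$ such that $f(Z^S)+C_0\mathsf n\ge\delta/2$ on these levels.

Apply (A.1) to a large constant minus this operator. The dimension is $d^{k+1}$ and $L\gg k\log d$, so we may take a union bound over $S$. W.h.p., for all $S$,
$$f(Z^S)+C_0\mathsf n\ge\delta/4,\qquad\|Z_g^S\|=O(1).\tag{C.2}$$

**The extension.** Let $G_A$ be the normalized partial trace of $G$ over $B$. It is a rescaled GUE matrix, of norm $O(1/d)$ w.h.p. Define $Z_g^\circ$ like $Z_g^\emptyset$, with $G-G_A$ in place of $G$. It differs from $Z_g^\emptyset$ by $\sqrt m\,G_A=o(1)$. Put $t=a_1\sqrt{rm}/k$ and
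$$M=f(Z^\circ)+\frac{C_0}{kd}\sum_{i<j}\Big(V_{ij}-\frac1d\Big)+t\big(G_A-\tau(G)\big).$$

In each monomial of $f$, the factors act on distinct copies of $B$. Partial transposition on $S$ therefore acts factor by factor. It also turns the second term of $M$ into $C_0\mathsf n+O(k/d)$. By (C.2), every partial transpose of $M$ is positive w.h.p. The same is true of its average $\overline M$ over the permutations of the $B_j$.

The map $E_i$ kills every monomial involving a copy $B_j$ with $j\ne i$, because the partial trace of $G-G_A$ over $B$ vanishes. It also kills $V_{jl}-1/d$. Consequently, we have exactly
$$E_i\overline M=1+t\big(G-\tau(G)\big),\qquad t=(a_1+o(1))/\sqrt k .$$

Conversely, take $r=1$ and $S=\emptyset$ in (C.1). Fact 2.1 and (A.1) give $\|\sum_iG_i\|\le(2+o(1))\sqrt k$ w.h.p. Testing against $G$, and using $\tau(G^2)\to1$ and $\tau(G)=o(k^{-1/2})$, shows that $k$-extendibility of $1+t(G-\tau(G))$ forces $t\le(2+o(1))/\sqrt k$.

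**Induced states.** Let $K$ be either the set of $k$-extendible states or that of PPT-$k$-extendible states, translated by $-1/D$. Since $a<2$ was arbitrary, in both cases
$$\|G^0\|_K=(1+o(1))\,d^3\sqrt k/2$$
in probability. The body $K$ contains the translated separable states, so its gauge is $D$-Lipschitz for the Hilbert–Schmidt norm. By the Gaussian Poincaré inequality, the same asymptotics holds in expectation. Then (2.2) gives
$$\mathbb E\|\rho-1/D\|_K\to(4b)^{-1/2}.$$

Finally, consider
$$\varphi(X)=D^{-1}\|W-\tau(W)\|_K=\tau(W)\,\|\rho-1/D\|_K .$$
Its gradient has norm at most $2\|X\|$, so its variance is $O(1/s)$ by the Poincaré inequality. The factor $\tau(W)$ is independent of $\rho$, has mean $1$, and tends to $1$. Hence $\|\rho-1/D\|_K\to(4b)^{-1/2}$ in probability. This limit is smaller than $1$ if $b>1/4$, and larger than $1$ if $b<1/4$. ∎
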